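\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BM}{{\mathbb M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Reduced measures and nonlinear diffusion equations
involving Dirichlet operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem $\partial_tu=A\varphi(u)$, $u(0)=\mu$, where
$A$ is a self-adjoint Dirichlet operator, $\varphi$ is an arbitrary
increasing homeomorphism of $\BR$ and $\mu$ is a measure of finite
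potential. For positive $\mu$ we prove that the part of $\mu$ which has not
diffused by time $t$ is exactly $\mu-t(\mu/t)^*$, where $\nu^*$ is the
reduced measure for the elliptic equation $-Aw+\varphi^{-1}(w)=\nu$, and
that this law selects a unique measure-valued solution. We deduce a
necessary and sufficient condition for solvability in the class of
functions, also for signed $\mu$. For odd $\varphi$, and in particular for
the porous medium equation, we prove uniqueness for signed measure data.
Without oddness, uniqueness can fail even for $\mu=0$.
\end{abstract}

\section{Introduction}

Let $m$ be a Radon measure of full support on a locally compact separable
metric space $E$, and let $A$ be a Dirichlet operator on $L^2(E;m)$, that
is, the generator of a symmetric regular Dirichlet form. This paper concerns
the problem
\begin{equation}\label{main}
\partial_tu=A\varphi(u),\qquad u(0)=\mu,
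\end{equation}
in which $\mu$ is a Borel measure and $\varphi$ is an increasing
homeomorphism of $\BR$ with $\varphi(0)=0$. No convexity, smoothness or
growth condition is imposed on $\varphi$. Typical operators are the
Laplacian, divergence form operators with measurable coefficients and
$\Delta^\alpha=-(-\Delta)^\alpha$. Typical nonlinearities are $|u|^{q-1}u$
(porous medium for $q>1$, fast diffusion for $q<1$) and those of
logarithmic growth. As in Klimsiak \cite{K}, the form is assumed to be
transient with absolutely continuous resolvent, and $\mu$ belongs to the
class $\BM$ of measures with finite potential $R|\mu|$, where $R=(-A)^{-1}$.
This class contains all finite measures.

Put $g=\varphi^{-1}$. Up to a constant, one step of the implicit Euler
scheme for (\ref{main}) is the semilinear equation
\begin{equation}\label{ell}
-Aw+g(w)=\nu .
\end{equation}
For integrable data, the theorems of Brezis and Strauss \cite{BS} and of
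Crandall and Liggett \cite{CL} turn this remark into a well-posedness theory
for (\ref{main}) (see \cite{CP}). For measure data, (\ref{ell}) need not be
solvable \cite{BB,BaP}. Brezis, Marcus and Ponce \cite{BMP} called $\nu$
\emph{good} if it is solvable. For $A=\Delta$ they showed that every $\nu$
has a largest good minorant, the \emph{reduced measure} $\nu^*$. In \cite{K}
this theory was extended to Dirichlet operators.

The evolution problem with measure data has been understood mainly case by
case. For $A=\Delta$, Pierre \cite{P1} proved uniqueness of positive
solutions which are bounded for $t>0$. The fractional porous medium equation
was treated by Grillo, Muratori and Punzo \cite{GMP}. For $\varphi(u)=u^q$
with $q\le(d-2)/d$, Brezis and Friedman \cite{BF} discovered that no
solution starts from a Dirac mass in $\BR^d$, and Pierre \cite{P2}
characterized the admissible data by a capacity (see also \cite{ChV}).
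V\'azquez \cite{V2} found that in planar logarithmic diffusion a point mass
disappears at the constant rate $4\pi$. Measure-valued solutions for bounded
and logarithmic $\varphi$ are studied in \cite{PST,OPS}. For signed
measures, existence for the porous medium equation goes back to \cite{BCP},
and sign-changing solutions issued from a Dirac mass were studied in
\cite{KV}. As far as we know, no criterion of solvability for general
$\varphi$ was available even for $A=\Delta$, and uniqueness for general
signed measures was open even for the porous medium equation in $\BR^d$,
$d\ge3$.

Our purpose is to answer these questions for all $A$ and $\varphi$ as above.
For $\mu\ge0$, a \emph{generalized solution} of (\ref{main}) is a family of
positive measures $\nu_t$ such that
\begin{equation}\label{dual}
R\nu_t+\int_0^t\varphi(v_s)\,ds=R\mu,\qquad t>0,
\end{equation}
where $v_s$ is the density of the absolutely continuous part of $\nu_s$.
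Generalized solutions are not unique: if $\mu\perp m$, then
$\nu_t\equiv\mu$ is one of them. We prove (Theorems \ref{thm:law} and
\ref{thm:uniq}) that the singular part of every generalized solution is at
least
\begin{equation}\label{law}
\sigma_t=\mu-t(\mu/t)^*,
\end{equation}
and that exactly one generalized solution has singular part $\sigma_t$ for
all $t>0$. This solution has the least potential among all generalized
solutions, and it is the limit of the solutions with smoothed initial data.

Formula (\ref{law}) says that the elliptic reduced measure determines the
evolution of the singularities exactly. We also show that
$\sigma_t=(1-t\vartheta)^+\mu$ for a function $\vartheta:E\to[0,\infty]$
defined by the elliptic problem. Thus at each point the singular mass either
diffuses at once, or decreases linearly in time, or stays forever. In
particular, (\ref{main}) has a solution in the class of functions if and
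only if $k\mu$ is good for every $k>0$, and this solution is unique with no
boundedness or energy condition.

In Section \ref{sec6} we turn to signed measures. We obtain a necessary and
sufficient condition for existence, and we prove uniqueness whenever
$\varphi$ is odd (Theorem \ref{thm:signed}). Here solutions are required to
be semigroup solutions for positive times, which in $\BR^d$ covers the usual
bounded distributional solutions. Oddness cannot be dropped. If
$\varphi(u)=u^3$ for $u\ge0$ and $\varphi(u)=-u^2$ for $u\le0$, then the
equation $\partial_tu=\Delta\varphi(u)$ in $\BR^3$ has a nonzero, compactly
supported solution of bounded mass with initial datum $0$ (Proposition
\ref{prop:counter}).

The last section treats particular nonlinearities. For instance, for
$A=\Delta^\alpha$ on $\BR^d$, $d>2\alpha$, either
\[
\int_1^\infty\varphi(u)^{-d/(d-2\alpha)}\,du<\infty
\]
and every finite positive measure diffuses at once, or the integral diverges
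and Dirac masses are stationary.

Several tools are borrowed. Working with the potential of the solution and
shifting the initial time are ideas of Pierre \cite{P1}. The formulation
(\ref{dual}) is that of weak dual solutions \cite{BV}, and our energy
estimate comes from the $H^{-1}$ method of Brezis \cite{Br}. Pierre's
uniqueness proof rests on a linear dual problem with smoothed coefficients.
We replace it by an estimate for the energy of the least excessive majorant
of a difference of two potentials (Lemma \ref{lem:comp}).

\section{Preliminaries}

The form generated by $A$ is transient, and the resolvent of the associated
Hunt process satisfies $R_\alpha(x,\cdot)\ll m$ for every $x$. Hence there
are symmetric densities $r_\alpha(x,y)$, $\alpha\ge0$, which are
$\alpha$-excessive in each variable \cite{FOT,K}. We put
\[
R_\alpha\mu(x)=\int_E r_\alpha(x,y)\,\mu(dy),\qquad R=R_0,\qquad
(f,\mu)=\int_Ef\,d\mu .
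\]
A function $f$ is identified with the measure $f\cdot m$. Inequalities and
limits of functions are understood $m$-a.e. We write $\BM$ for the set of
Borel measures with $R|\mu|<\infty$, $L$ for the set of functions in $\BM$,
and $\BM^+$, $L^+$ for their positive cones. Each $\mu\in\BM$ is the sum of
a \emph{diffuse} part $\mu_d$, which charges no set of capacity zero, and a
\emph{concentrated} part $\mu_c$, which is carried by such a set. Note that
$\mu_c\perp m$.

A \emph{weight} is a bounded function $\rho=R\psi$, where
$\psi\in L^1(m)\cap L^\infty(m)$ is strictly positive. Given finitely many
measures in $\BM$, there is a weight for which all of them have finite norm
\[
\|\mu\|=(\rho,|\mu|)=(R|\mu|,\psi)
\]
(see the proof of \cite[Lemma 4.10]{K}). In each argument such a weight is
fixed, and $X=L^1(\rho\cdot m)$. We use the following facts from potential
theory \cite{BG,FOT}.

\begin{enumerate}
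\item[(P1)] $R$ is symmetric, positive definite and injective on $\BM$, and
$R\mu=R_\alpha\mu+\alpha R_\alpha R\mu$. For $\mu\in\BM^+$ the functions
$\mu^{(n)}=nR_n\mu$ belong to $L^+$, and $R\mu^{(n)}=nR_nR\mu\uparrow R\mu$.
\item[(P2)] (Domination principle.) If $z\in L$, $H$ is excessive and
$Rz\le H$ on $\{z>0\}$, then $Rz\le H$. For signed $z$ this is the usual
principle applied to $z^+$ and $H+Rz^-$. Nonnegative constants are
excessive.
\item[(P3)] An excessive function bounded above by $R\mu$, $\mu\in\BM^+$, is
the potential of a measure in $\BM^+$ \cite{GG}.
\item[(P4)] For $\mu\in\BM^+$ the set $\{R\mu=\infty\}$ has capacity zero.
If $R\mu$ is bounded, then $\mu$ is diffuse.
\item[(P5)] If $\kappa\in\BM$ and $R\kappa\ge0$, then $\kappa_c\ge0$
\cite[Theorem 6.1]{K}.
\end{enumerate}

Let $G(x,y)$ be measurable in $x$, continuous and nondecreasing in $y$, with
$G(x,0)=0$, and let $\nu\in\BM$. A solution of $-Aw+G(\cdot,w)=\nu$ is a
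function $w$ such that $G(\cdot,w)\in L$ and $w+RG(\cdot,w)=R\nu$. We call
$\nu$ \emph{good} if there is a solution for $G=g^+$. For $\nu\ge0$ this
solution is positive, so it solves (\ref{ell}). We need the following
results.

\begin{enumerate}
\item[(E1)] Let $w_i$ be solutions with data $G_i,\nu_i$. If $G_1\ge G_2$
and $\nu_1\le\nu_2$, then $w_1\le w_2$. If $G_1=G_2=G$, then
$R|G(\cdot,w_1)-G(\cdot,w_2)|\le R|\nu_1-\nu_2|$
\cite[Propositions 4.2 and 4.4]{K}.
\item[(E2)] A solution exists if $|G(x,y)|\le a(x)$ with $a\in L$
\cite[Theorem 4.16]{K}. It also exists if $G=cg$, $c>0$, and $\nu\in L$
\cite{KR}.
\item[(E3)] Every $\nu\in\BM$ has a largest good minorant $\nu^*$, and
$(\nu^*)_d=\nu_d$. A measure below a good measure is good. A measure $\nu$
is good if and only if $\nu_c$ is good
\cite[Propositions 5.4, 5.6 and Theorem 5.11]{K}.
\end{enumerate}

By the last statement, good measures and reduced measures do not change when
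$g$ is replaced by $cg$, $c>0$.

\begin{lemma}\label{lem:lsc}
Let $\kappa_n,\kappa\in\BM$. Suppose that $R\kappa_n\to R\kappa$ and
$R|\kappa_n|\le R\nu$ for some $\nu\in\BM^+$. Then for every constant
$k\ge0$,
\[
\|(\kappa-km)^+\|\le\liminf_{n\to\infty}\|(\kappa_n-km)^+\| .
\]
In particular $\|\kappa\|\le\liminf\|\kappa_n\|$, and $\kappa\le0$ if all
$\kappa_n\le0$.
\end{lemma}
\begin{proof}
Let $c$ be the right-hand side. By (P1) and dominated convergence,
$R_\alpha\kappa_n\to R_\alpha\kappa$. We have
$(\alpha R_\alpha\kappa_n-k)^+\le\alpha R_\alpha(\kappa_n-km)^+$ and
$\alpha R_\alpha\rho\le\rho$, so Fatou's lemma gives
$\|(\alpha R_\alpha\kappa-k)^+\|\le c$. Hence for $\eta\in C_c(E)$ with
$0\le\eta\le1$,
\[
(\alpha R_\alpha(\eta\rho),\kappa)\le k(\eta\rho,m)+c .
\]
The function $\eta\rho$ is bounded and finely continuous. Therefore
$\alpha R_\alpha(\eta\rho)\to\eta\rho$ at every point as $\alpha\to\infty$,
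and the convergence is dominated by $\rho$. Thus
$(\eta\rho,\kappa-km)\le c$, and we take the supremum over $\eta$.
\end{proof}

The next lemma is a form of Mokobodzki's theorem on least excessive
majorants, or of the Lewy--Stampacchia inequality.

\begin{lemma}\label{lem:red}
Let $\kappa\in\BM$ and $\kappa^+=z\cdot m$. There is a function $b$ such
that $0\le b\le z$, $Rb\ge R\kappa$, and $Rb=R\kappa$ on $\{b>0\}$.
\end{lemma}
\begin{proof}
By (E2) there is $y_n$ with $y_n+Rb_n=R\kappa$, where
$b_n=z\,(ny_n^+\wedge1)$. By (E1), $y_n$ decreases to some $y$. On
$\{z-b_n>0\}$ we have $R(z-b_n)=y_n+R\kappa^-\le 1/n+R\kappa^-$, so
$y_n\le1/n$ by (P2). A subsequence of $(b_n)$ converges weakly in $X$ to
some $b$ with $0\le b\le z$. Since $R:X\to L^1(\psi\cdot m)$ is bounded,
$y=R\kappa-Rb\le0$. Finally, $b_n\to0$ on $\{y<0\}$, so $b=0$ there.
\end{proof}

\section{The resolvent equation}

\begin{lemma}\label{lem:theta}
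For every $\mu\in\BM^+$ there is a Borel function
$\vartheta:E\to[0,\infty]$ such that
\[
(f+\theta\mu)^*=f+(\theta\wedge\vartheta)\mu
\]
for all $f\in L^+$ and all bounded Borel $\theta\ge0$. Moreover,
$\vartheta=\infty$ holds $\mu_d$-a.e.
\end{lemma}
\begin{proof}
Write $(k\mu)^*=\vartheta_k\mu$. The densities $\vartheta_k$ increase with
$k$, and $\vartheta_k=k$ holds $\mu_d$-a.e. Put
$\vartheta=\lim\vartheta_k$. Let $\theta\le k$. The measure
$(\theta\wedge\vartheta_k)\mu$ is a good minorant of $\theta\mu$, while
$(\theta\mu)^*$ lies below both $\theta\mu$ and $(k\mu)^*$. Hence
$(\theta\mu)^*=(\theta\wedge\vartheta_k)\mu$, and we let $k\to\infty$. By
(E3), adding $f$ to a measure adds $f$ to its reduced measure.
\end{proof}

With $\mu$ and $\vartheta$ as in the lemma, we put
\[
\gamma=\one_{\{\vartheta<\infty\}}\mu,\qquad
\sigma_t=\mu-t(\mu/t)^*=(1-t\vartheta)^+\gamma,\quad t>0 .
\]
These measures are concentrated.

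Let $h>0$. For $f\in L$ let $J_hf$ be the unique $u\in L$ with
$Ru+h\varphi(u)=Rf$. It exists by (E2). By (E1), $J_h$ preserves order and
$R|J_hf_1-J_hf_2|\le R|f_1-f_2|$, so $J_h$ is a contraction in $X$. For
$\mu\in\BM^+$ we define
\[
J_h\mu=u+\mu-h(\mu/h)^*,\qquad\text{where}\quad
Ru+h\varphi(u)=hR(\mu/h)^*,\quad u\in L^+ .
\]
The two definitions agree on $L^+$. In both cases $u$ is the density of the
absolutely continuous part of $J_h\mu$, and
\begin{equation}\label{step}
RJ_h\mu+h\varphi(u)=R\mu .
\end{equation}

\begin{lemma}\label{lem:max}
Let $H$ be excessive and $f\in L$.
\begin{enumerate}[\rm(i)]
\item If $\mu\in L\cup\BM^+$ and $Rf\le R\mu+H$, then
$RJ_hf\le RJ_h\mu+H$.
\item Let $\lambda\le\bar\lambda$ belong to $\BM^+$, and let $u\in L$
satisfy $Ru+h\varphi(u)=Rf+hR\lambda$. If $\varphi(f)\le R\bar\lambda+H$,
then $\varphi(u)\le R\bar\lambda+H$.
\end{enumerate}
\end{lemma}
\begin{proof}
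(i) Let $u_1=J_hf$ and $J_h\mu=u_2+\sigma$, where $\sigma\ge0$ is the
singular part. By (\ref{step}), $R(u_1-u_2)\le R\sigma+H$ on
$\{u_1>u_2\}$. Apply (P2).

(ii) On $\{f>u\}$ we have
$R(f-u)=h(\varphi(u)-R\lambda)\le h(R(\bar\lambda-\lambda)+H)$. Apply (P2).
\end{proof}

Part (ii), applied also to $-\varphi(-\,\cdot)$, shows that $|J_hf|\le k$
whenever $|f|\le k$. The next result should be compared with the convergence
theorems for mollified data in \cite[Section 4]{BMP} and \cite{K2}.

\begin{proposition}\label{prop:res}
If $\mu\in\BM^+$, $f_n\in L^+$ and $Rf_n\uparrow R\mu$, then
$RJ_hf_n\uparrow RJ_h\mu$. Moreover, $\|J_h\mu-J_h\nu\|\le\|\mu-\nu\|$ for
$\mu,\nu\in\BM^+$.
\end{proposition}
\begin{proof}
Let $w=\varphi(u)$, with $u$ as in (\ref{step}). By (E2) there is $w_k\ge0$
such that
\[
Rz_k+hw_k=R\mu,\qquad z_k=g(w_k)\wedge k\psi .
\]
By (E1), $w_k\downarrow\bar w\ge w$. By (P3), $Rz_k\uparrow R\beta$ for some
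$\beta\in\BM^+$. Since $z_k\ge g(\bar w)\wedge j\psi$ for $k\ge j$, Lemma
\ref{lem:lsc} gives $\beta\ge g(\bar w)$. Thus $\bar w$ solves the equation
with nonlinearity $g/h$ and with datum $(\mu-\beta+g(\bar w))/h\le\mu/h$.
This datum is good, so it lies below $(\mu/h)^*$, and $\bar w\le w$ by (E1).
Consequently $Rz_k\uparrow RJ_h\mu$.

Put $u_n=J_hf_n$. By Lemma \ref{lem:max}(i), $Ru_n$ increases and
$Ru_n\le RJ_h\mu$. Fix $k$ and $\eps>0$, and put
$F_n=\{R\mu-Rf_n>\eps\}$ and $z=z_k\one_{E\setminus F_n}-u_n$. The set
$\{z>0\}$ is disjoint from $F_n$, and $w_k>\varphi(u_n)$ on it. Hence on
this set
\[
Rz\le Rz_k-Ru_n=R\mu-Rf_n-h(w_k-\varphi(u_n))\le\eps .
\]
By (P2), $Rz_k\le Ru_n+\eps+R(z_k\one_{F_n})$. The last term tends to $0$ as
$n\to\infty$. So $Rz_k\le\lim Ru_n$ for every $k$, which proves the first
claim. The second follows from Lemma \ref{lem:lsc} applied to
$J_h\mu^{(n)}-J_h\nu^{(n)}$, because
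$\|\mu^{(n)}-\nu^{(n)}\|\le\|\mu-\nu\|$.
\end{proof}

\begin{lemma}\label{lem:dense}
For every $f\in X$, $\|J_hf-f\|\to0$ as $h\downarrow0$.
\end{lemma}
\begin{proof}
By density we may assume that $|f|\le k$, $m(f\ne0)<\infty$ and
$(R|f|,|f|)<\infty$. Put $u=J_hf$ and $\eta=\varphi(f)\in L^1(m)$. Then
$|u|\le k$ and $R|u|\le R|f|$, so $u$ has finite energy. Since
$h(\varphi(u),f-u)=(R(f-u),f-u)\ge0$, we get
\begin{align*}
0\le(\varphi(f)-\varphi(u),f-u)&\le(\eta,f-u)\\
&\le2k\|\eta-\alpha R_\alpha\eta\|_{L^1(m)}+(\eta,\alpha R_\alpha(f-u)).
\end{align*}
The first term on the right is small for large $\alpha$. For fixed $\alpha$
the second is $O(h)$, because
$R_\alpha(f-u)=h(\varphi(u)-\alpha R_\alpha\varphi(u))$. As $\varphi$ is
strictly increasing, $J_hf\to f$ in measure. Together with
$\|J_hf\|\le\|f\|$, this gives convergence in $X$.
\end{proof}

\section{Evolution of positive measures}

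\begin{definition}
Let $\mu\in\BM^+$. A family $(\nu_t)_{t>0}\subset\BM^+$ is a
\emph{generalized solution} of (\ref{main}) if the densities $v_t$ of the
absolutely continuous parts of $\nu_t$ can be chosen jointly measurable in
$(t,x)$ and (\ref{dual}) holds for every $t>0$. It is a \emph{solution} if,
in addition, $\nu_t\ll m$ for every $t>0$.
\end{definition}

\subsection{The semigroup}

Define an operator $B$ in $X$ by declaring that $Bu=a$ when $u,a\in X$ and
$\varphi(u)=Ra$. Then $(I+hB)^{-1}=J_h$. So $B$ is $m$-accretive, and its
domain is dense by Lemma \ref{lem:dense}. By the Crandall--Liggett theorem
\cite{CL}, $S_tf=\lim_{h\downarrow0}J_h^{\lceil t/h\rceil}f$ exists in $X$,
locally uniformly in $t$. It defines a continuous semigroup of contractions,
and
\begin{equation}\label{CL}
\|S_tf-J_h^nf\|\le2\big(|t-nh|+h\sqrt n\big)\|Bf\|,\qquad f\in D(B),\ n\ge0 .
\end{equation}
The semigroup does not depend on the weight, so it is defined on $L$. It
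preserves order, and $RS_tf\le Rf$ for $f\in L^+$. By Lemma
\ref{lem:max}(i), for excessive $H$,
\begin{equation}\label{potorder}
Rf_1\le Rf_2+H\quad\Longrightarrow\quad RS_tf_1\le RS_tf_2+H .
\end{equation}
We also have
\begin{equation}\label{energy}
\int_0^\infty(\varphi(S_tf),S_tf)\,dt\le(Rf,f),\qquad f\in L^+ .
\end{equation}
Indeed, assume that $(Rf,f)<\infty$ and put $u^j=J_h^jf$. Since
$Ru^j\le Ru^{j-1}$,
\[
h(\varphi(u^j),u^j)=(u^{j-1},Ru^j)-(Ru^j,u^j)
\le(Ru^{j-1},u^{j-1})-(Ru^j,u^j).
\]
Summing over $j$ and using Fatou's lemma gives (\ref{energy}).

\begin{proposition}\label{prop:ext}
The semigroup $(S_t)$ has a unique extension from $L^+$ to $\BM^+$ such that
\begin{equation}\label{approx}
f_n\in L^+,\quad Rf_n\le R\mu,\quad Rf_n\to R\mu
\quad\Longrightarrow\quad RS_tf_n\to RS_t\mu .
\end{equation}
This extension is a semigroup, and for $\mu,\nu\in\BM^+$:
\begin{enumerate}[\rm(i)]
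\item $R\mu\le R\nu$ implies $RS_t\mu\le RS_t\nu$, and
$RS_t\mu\uparrow R\mu$ as $t\downarrow0$;
\item $\mu\le\nu$ implies $S_t\mu\le S_t\nu$, and
$\|S_t\mu-S_t\nu\|\le\|\mu-\nu\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{potorder}) and (P3), $RS_t\mu^{(n)}$ increases to the potential of
a measure, which we call $S_t\mu$. We claim that for $f,f_n\in L^+$,
\[
Rf\le\liminf Rf_n\quad\Longrightarrow\quad RS_tf\le\liminf RS_tf_n .
\]
Let $F_n=\{Rf>Rf_n+\eps\}$. By (P2),
$R(f\one_{E\setminus F_n})\le Rf_n+\eps$. Thus $Rf\le Rf_n+H_n$ with
$H_n=\eps+R(f\one_{F_n})\to\eps$, and the claim follows from
(\ref{potorder}).

Let $(f_n)$ be as in (\ref{approx}). The claim with $f=\mu^{(j)}$ gives
$\liminf RS_tf_n\ge RS_t\mu$. The claim for $f=f_n$ and the sequence
$(\mu^{(j)})$ gives $RS_tf_n\le RS_t\mu$. This proves (\ref{approx}).
Constant sequences show that the new $S_t$ extends the old one, and the
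choice $f_n=S_s\mu^{(n)}$ gives the semigroup property. Part (i) follows
from (\ref{potorder}) and from $RS_t\mu^{(n)}\le RS_t\mu\le R\mu$. Part (ii)
follows from Lemma \ref{lem:lsc} applied to $S_t\mu^{(n)}-S_t\nu^{(n)}$.
\end{proof}

Condition (\ref{approx}) holds for $f_n=nR_n\mu$. For $A=\Delta$ on $\BR^d$
it also holds for convolutions of $\mu$ with radial mollifiers.

\subsection{The singular part}

We fix $\mu\in\BM^+$ and the corresponding $\vartheta$, $\gamma$,
$\sigma_t$. The parts of $\mu$ on $\{\vartheta<\infty\}$ and on
$\{\vartheta=\infty\}$ are first treated separately.

\begin{proposition}\label{prop:euler}
Let $\nu=f+\theta\gamma$, where $f\in L^+$ and $\theta$ is Borel with
$0\le\theta\le1$. Then
\[
S_t\nu=u_t+(\theta-t\vartheta)^+\gamma,
\]
where $t\mapsto u_t$ is continuous from $[0,\infty)$ to $X$, and $(S_t\nu)$
is a generalized solution with initial datum $\nu$. If $\varphi(f)\le k\rho$
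and $\vartheta\le k$ on $\{\theta>0\}$, then
$\varphi(u_t)\le k(R\gamma+\rho)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:theta},
\begin{equation}\label{onestep}
J_h\nu=u+(\theta-h\vartheta)^+\gamma,\qquad
Ru+h\varphi(u)=Rf+R\big((\theta\wedge h\vartheta)\gamma\big).
\end{equation}
Hence, by (E1) and Lemma \ref{lem:dense},
\[
\|J_h\nu-\nu\|\le\|J_hf-f\|+2\|(1\wedge h\vartheta)\gamma\|\to0
\qquad\text{as }h\downarrow0 .
\]
Fix $\tau>0$ and put $a_j=J_\tau\nu^{(j)}$. Then $a_j\in D(B)$ and
$\|Ba_j\|\le2\|\nu\|/\tau$. Repeated use of Proposition \ref{prop:res} gives
$RJ_h^na_j\uparrow RJ_h^nJ_\tau\nu$ for all $n\ge0$. By (\ref{approx}),
$RS_ta_j\to RS_tJ_\tau\nu$. Lemma \ref{lem:lsc} therefore allows us to pass
to the limit in (\ref{CL}) with $f=a_j$. Since $S_t$ and $J_h$ are
contractions on $\BM^+$, we obtain
\[
\|S_t\nu-J_h^n\nu\|\le2\|J_\tau\nu-\nu\|
+4\big(|t-nh|+h\sqrt n\big)\|\nu\|/\tau .
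\]
Taking $n=0$ shows that $t\mapsto S_t\nu$ is norm continuous. Taking
$n=\lceil t/h\rceil$ shows that $J_h^{\lceil t/h\rceil}\nu\to S_t\nu$ in
norm, locally uniformly in $t$. By (\ref{onestep}),
$J_h^n\nu=u^n+(\theta-nh\vartheta)^+\gamma$ with $u^n\in L^+$. This proves
the formula for $S_t\nu$.

By (\ref{step}),
\begin{equation}\label{sum}
RJ_h^n\nu+h\sum_{j=1}^n\varphi(u^j)=R\nu .
\end{equation}
Suppose that $\varphi(f)\le k\rho$ and $\vartheta\le k$ on $\{\theta>0\}$.
Lemma \ref{lem:max}(ii) with $\bar\lambda=k\gamma$ and $H=k\rho$ gives, by
induction, $\varphi(u^j)\le k(R\gamma+\rho)\in L^1(\psi\cdot m)$. By
dominated convergence, (\ref{sum}) becomes (\ref{dual}) in the limit. In the
general case, the measures
$\nu_k=f\wedge g(k\rho)+\theta\one_{\{\vartheta\le k\}}\gamma$ increase to
$\nu$. Then $S_t\nu_k\uparrow S_t\nu$ by Proposition \ref{prop:ext}(ii), and
(\ref{dual}) follows by monotone convergence.
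\end{proof}

\begin{proposition}\label{prop:reg}
If $\nu\in\BM^+$ and $k\nu$ is good for every $k>0$, then $S_t\nu\in L^+$
for every $t>0$.
\end{proposition}
\begin{proof}
We first show that $S_t\nu$ is diffuse. By assumption $z=J_t\nu$ belongs to
$L^+$, and $Rz+t\varphi(z)=R\nu$. For $0\le s\le t$ the function
\[
H_s=R\nu-s\varphi(z)=(1-s/t)R\nu+(s/t)Rz
\]
is excessive. Suppose that $f\in L^+$, $Rf\le Rz+H_s$ and $s+h\le t$, and
let $u=J_hf$. On $\{u>z\}$,
\[
R(u-z)=Rf-h\varphi(u)-Rz\le H_s-h\varphi(z)=H_{s+h}.
\]
By (P2), $RJ_hf\le Rz+H_{s+h}$. We start from $f=\nu^{(j)}$ and iterate $n$
times with $h=t/n$. Letting $n\to\infty$ and then $j\to\infty$ gives
$RS_t\nu\le2Rz$. By (P5), $S_t\nu$ is diffuse.

By the semigroup property, it remains to show that $S_t\beta\in L^+$ for
every diffuse $\beta\in\BM^+$ and every $t>0$. By (P4), $\beta$ is the norm
limit of its restrictions to the sets $\{R\beta\le k,\ \rho\ge1/k\}$. So we
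may assume that $(R\beta,\beta)<\infty$. Put $u^n_s=S_s\beta^{(n)}$. Since
$(R\beta^{(n)},\beta^{(n)})\le(R\beta,\beta)$, estimate (\ref{energy}) and
Fatou's lemma show that $c_s=\liminf_n(\varphi(u^n_s),u^n_s)$ is finite for
a.e.\ $s$. For such $s$, Lemma \ref{lem:lsc} gives
\[
\|(S_s\beta-km)^+\|\le\|\rho\|_\infty c_s/\varphi(k)\to0
\qquad\text{as }k\to\infty .
\]
Thus $S_s\beta\in L^+$ for a.e.\ $s$, and hence for all $s>0$ by the
semigroup property.
\end{proof}

\begin{theorem}\label{thm:law}
For every $\mu\in\BM^+$, $(S_t\mu)_{t>0}$ is a generalized solution of
{\rm(\ref{main})}, and the singular part of $S_t\mu$ is
$\sigma_t=\mu-t(\mu/t)^*$.
\end{theorem}
\begin{proof}
Let $\mu^0=\mu-\gamma$. By Lemma \ref{lem:theta}, all multiples of $\mu^0$
are good, so $S_\eps\mu^0\in L^+$ for $\eps>0$. Put
$\nu^\eps=S_\eps\mu^0+\sigma_\eps$. We have $S_\eps\mu\ge S_\eps\mu^0$ and
$S_\eps\mu\ge S_\eps\gamma\ge\sigma_\eps$. These two minorants are mutually
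singular, so $S_\eps\mu\ge\nu^\eps$. By Proposition \ref{prop:ext}(i),
$R\nu^\eps\uparrow R\mu$ as $\eps\downarrow0$. Therefore
\[
\|S_\eps\mu-\nu^\eps\|\le\|\mu\|-\|\nu^\eps\|\to0 .
\]
It follows that $S_{t-\eps}\nu^\eps\le S_t\mu$ and that
$\sup_{t\ge\eps}\|S_t\mu-S_{t-\eps}\nu^\eps\|\to0$. By Proposition
\ref{prop:euler}, $S_{t-\eps}\nu^\eps=u^\eps_t+\sigma_t$, and
\[
RS_{t-\eps}\nu^\eps+\int_\eps^t\varphi(u^\eps_s)\,ds=R\nu^\eps .
\]
Hence $S_t\mu=u_t+\sigma_t$, where $t\mapsto u_t\in X$ is continuous on
$(0,\infty)$. Since $u^\eps\le u$ and $u^\eps\to u$, Fatou's lemma shows
that along a subsequence the integrals converge to
$\int_0^t\varphi(u_s)\,ds$. This gives (\ref{dual}).
\end{proof}

\section{Comparison results and uniqueness}

\begin{lemma}\label{lem:comp}
Let $\kappa_t\in\BM$, $0\le t\le T$, satisfy $\kappa_t^+=z_t\cdot m$ and
$R\kappa_0\le0$. Let $\omega\ge0$ be a measurable function on
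$[0,T]\times E$ such that $\omega_tz_t=0$ for all $t$ and
\[
R\kappa_t-R\kappa_s\le\int_s^t\omega_r\,dr,\qquad 0\le s<t\le T .
\]
Suppose that for some $a\in L^+$ and $\nu\in\BM^+$ one of the following
conditions holds:
\begin{enumerate}[\rm(a)]
\item $z_t\le a$ for all $t$, and $\int_0^T\omega_r\,dr\le R\nu$;
\item $R\kappa_t\le Ra$ and $\omega_t\le R\nu$ for all $t$.
\end{enumerate}
Then $R\kappa_t\le0$ for all $t\in[0,T]$.
\end{lemma}
\begin{proof}
Let $F=\{Ra+R\nu\le k,\ \rho\ge1/k\}$. The assumptions are preserved if we
replace $\kappa_t$ by $\kappa_t-a\one_{E\setminus F}$ and $a$ by $a\one_F$.
Moreover, $R(a\one_{E\setminus F})\to0$ as $k\to\infty$. So we may assume
that $(Ra+R\nu,a)<\infty$.

Let $b_t$ be the function given by Lemma \ref{lem:red} for $\kappa_t$, and
put $I(t)=(Rb_t,b_t)$. In both cases $R\kappa_t\le Ra$, so $Rb_t\le Ra$ by
(P2). Consequently $I(t)\le(Ra,a)$ and $(R\nu,b_t)\le(R\nu,a)$. Also
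$I(0)=0$. For $s<t$ we have, on $\{b_t>0\}$,
\[
Rb_t=R\kappa_t\le Rb_s+\int_s^t\omega_r\,dr .
\]
We integrate this against $b_t$ and use $2(Rb_s,b_t)\le I(s)+I(t)$. This
gives
\begin{equation}\label{I}
I(t)-I(s)\le2\int_s^t(\omega_r,b_t)\,dr .
\end{equation}
The integrand is bounded by an integrable function $\Gamma(r)$ independent
of $t$. Indeed, we can take $\Gamma(r)=(\omega_r,a)$ in case (a) and
$\Gamma(r)=(R\nu,a)$ in case (b). Thus $I(t)-2\int_0^t\Gamma(r)\,dr$ is
nonincreasing. It follows that $I$ is differentiable a.e.\ and
$I(t)\le\int_0^tI'(r)\,dr$.

By Lebesgue's differentiation theorem for Bochner integrals, for a.e.\ $t$,
\[
\frac1{t-s}\int_s^t\omega_r\,dr\to\omega_t\qquad\text{as }s\uparrow t,
\]
in $L^1(a\cdot m)$ in case (a) and in $L^1(\psi\cdot m)$ in case (b). In
both cases the convergence also holds in $L^1(b_t\cdot m)$. In case (a) this
is because $b_t\le a$, and in case (b) because the averages are dominated by
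$R\nu$. Now (\ref{I}) gives $I'(t)\le2(\omega_t,b_t)=0$ for a.e.\ $t$. Hence
$I\equiv0$. By (P2), $Rb_t=0$, and so $R\kappa_t\le0$.
\end{proof}

\begin{theorem}\label{thm:uniq}
Let $\mu\in\BM^+$ and let $(\nu_t)$ be a generalized solution of
{\rm(\ref{main})}.
\begin{enumerate}[\rm(i)]
\item For all $t>0$, $R\nu_t\ge RS_t\mu$ and $(\nu_t)_c\ge\sigma_t$.
\item If the singular part of $\nu_t$ equals $\sigma_t$ for all $t>0$, then
$\nu_t=S_t\mu$ for all $t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\nu_0=\mu$, let $v_t$ be the density of the absolutely continuous part
of $\nu_t$, and fix $T>0$.

(i) Let $f=J_\tau\mu^{(n)}$ and $u_t=S_tf$. Then $f\in D(B)$ and
$Rf\le R\mu$. By (\ref{CL}), $u$ is Lipschitz in $X$ with constant
$2\|Bf\|$. For any partition $(t_i)$ of $[0,T]$,
\[
\max_iu_{t_i}\le f+\sum_i|u_{t_{i+1}}-u_{t_i}|,
\]
and the norm of the right-hand side is at most $\|f\|+2T\|Bf\|$. By monotone
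convergence along dyadic partitions and by continuity, there is $a\in X$
with $u_t\le a$ for all $t\le T$. We apply Lemma \ref{lem:comp}(a) with
$\kappa_t=u_t-\nu_t$, $\omega=(\varphi(v)-\varphi(u))^+$ and $\nu=\mu$. It
gives $RS_tf\le R\nu_t$. Letting $\tau\downarrow0$ and then $n\to\infty$ we
get $RS_t\mu\le R\nu_t$. By (P5) and Theorem \ref{thm:law},
$(\nu_t)_c\ge\sigma_t$.

(ii) Fix $\eps,\delta>0$ and $k\ge1/\eps$, and put
$f=v_\eps\wedge g(k\rho)$. Proposition \ref{prop:euler} with
$\theta=(1-\eps\vartheta)^+$ gives
\[
S_t(f+\sigma_\eps)=u_t+\sigma_{\eps+t},\qquad
\varphi(u_t)\le k(R\gamma+\rho)=R(k\gamma+k\psi).
\]
Let $\lambda=\gamma/\eps$. Then
$\sigma_{\eps+s}-\sigma_{\eps+t}\le(t-s)\lambda$ for $0\le s\le t$. Define
\[
\kappa_t=\nu_{\eps+t}-S_t(f+\sigma_\eps)-(v_\eps-f)-\delta\lambda,\qquad
\omega_t=(\varphi(u_t)-\varphi(v_{\eps+t}))^+ .
\]
The singular parts of the first two terms in $\kappa_t$ cancel, so
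$\kappa_t^+\le(v_{\eps+t}-u_t)^+$. Also $R\kappa_0\le0$. By (\ref{dual}),
$R\nu_t$ is nonincreasing in $t$. Hence for $i\delta\le t\le(i+1)\delta$,
\[
R\kappa_t\le Rv_{\eps+t}-\delta R\lambda
\le Rv_{\eps+i\delta}+R(\sigma_{\eps+i\delta}-\sigma_{\eps+t})
-\delta R\lambda\le Rv_{\eps+i\delta}.
\]
So Lemma \ref{lem:comp}(b) applies with
$a=\sum_{0\le i\le T/\delta}v_{\eps+i\delta}$ and $\nu=k\gamma+k\psi$. Since
$R(f+\sigma_\eps)\le R\nu_\eps\le R\mu$, we obtain
\[
R\nu_{\eps+t}\le RS_t\mu+R(v_\eps-f)+\delta R\lambda,\qquad t\le T .
\]
Let $\delta\to0$, then $k\to\infty$, and finally $\eps\to0$, using
(\ref{dual}) in the last step. We get $R\nu_t\le RS_t\mu$. Together with (i)
and (P1), this completes the proof.
\end{proof}

We call $\mu\in\BM^+$ \emph{$\varphi$-admissible} if $k\mu$ is good for
every $k>0$. Theorems \ref{thm:law} and \ref{thm:uniq} give the following
result.

\begin{corollary}\label{cor:pos}
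Let $\mu\in\BM^+$. Problem {\rm(\ref{main})} has a positive solution if and
only if $\mu$ is $\varphi$-admissible, and this solution is unique. For
arbitrary $\mu\in\BM^+$ and $t>0$, $S_t\mu$ is a function if and only if
$\mu/t$ is good.
\end{corollary}

\section{Signed measures}\label{sec6}

Put $\check\varphi(u)=-\varphi(-u)$ and let $\check S_t$ be the
corresponding semigroup. On $L$ we have $\check S_tf=-S_t(-f)$, and hence
\begin{equation}\label{sandwich}
-\check S_tf^-\le S_tf\le S_tf^+ .
\end{equation}
For every $f\in L$,
\begin{equation}\label{signedeq}
RS_tf+\int_0^t\varphi(S_sf)\,ds=Rf .
\end{equation}
For bounded $f$ this follows from (\ref{sum}), because the iterates $J_h^jf$
are uniformly bounded. For general $f$ we truncate and use dominated
convergence, which is justified by (\ref{sandwich}).

\begin{definition}\label{def:signed}
Let $\mu\in\BM$. A family $(u_t)_{t>0}\subset L$ is a \emph{solution} of
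(\ref{main}) if
\begin{enumerate}[(a)]
\item $u_t=S_{t-s}u_s$ for $0<s<t$;
\item $R|u_t|\le R\nu$ for all $t>0$ and some $\nu\in\BM^+$;
\item $Ru_t\to R\mu$ locally in measure as $t\downarrow0$.
\end{enumerate}
\end{definition}

For positive $u$ this agrees with the earlier definition, by
(\ref{signedeq}) and Theorem \ref{thm:uniq}.

\begin{proposition}\label{prop:trace}
Let $u$ be a solution of {\rm(\ref{main})}. There are
$\nu_1,\nu_2\in\BM^+$ such that $Ru_t^+\uparrow R\nu_1$ and
$Ru_t^-\uparrow R\nu_2$ as $t\downarrow0$. They satisfy $\nu_1-\nu_2=\mu$,
and
\begin{enumerate}[\rm(i)]
\item $\nu_1$ is $\varphi$-admissible and $\nu_2$ is
$\check\varphi$-admissible;
\item the pair $(\nu_1,\nu_2)$ determines $u$;
\item if $\varphi$ is odd, then $\nu_1=\mu^+$ and $\nu_2=\mu^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{sandwich}), $u_t^+\le S_{t-s}u_s^+$, so $Ru_t^+\le Ru_s^+$ for
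$s<t$. The existence of $\nu_1$ follows from (P3), and that of $\nu_2$ in
the same way. By (P1), $\nu_1-\nu_2=\mu$. We have
\[
RS_tu_s^+\le RS_{t-s}u_s^+\le RS_{t-s}\nu_1 .
\]
As $s\downarrow0$, both outer terms tend to $RS_t\nu_1$, by (\ref{approx})
and Theorem \ref{thm:law}. Lemma \ref{lem:lsc} now gives
\begin{equation}\label{tr}
u_t^+\le S_t\nu_1,\qquad\text{and likewise}\qquad u_t^-\le\check S_t\nu_2 .
\end{equation}
Consequently, as $t\downarrow0$,
\begin{equation}\label{tr2}
\|S_t\nu_1-u_t^+\|+\|\check S_t\nu_2-u_t^-\|
\le\|\nu_1\|-\|u_t^+\|+\|\nu_2\|-\|u_t^-\|\to0 .
\end{equation}
So the singular part of $S_t\nu_1$ tends to $0$ in norm. By Theorem
\ref{thm:law} this part is nonincreasing in $t$, and therefore it vanishes
for all $t>0$. The same holds for $\check S_t\nu_2$. This proves (i).

If $u'$ is a solution with the same pair $(\nu_1,\nu_2)$, then by
(\ref{tr2}), $\|u_t-u_t'\|\le\|u_s-u_s'\|\to0$ as $s\downarrow0$. This
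proves (ii).

If $\varphi$ is odd, then $\check S_t=S_t$, and (\ref{tr}) gives
$|u_t|=u_t^+\vee u_t^-\le S_t(\nu_1\vee\nu_2)$. Taking potentials and
letting $t\downarrow0$ we get $R(\nu_1+\nu_2)\le R(\nu_1\vee\nu_2)$. Hence
$\nu_1\wedge\nu_2=0$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:constr}
Let $\nu_1$ be $\varphi$-admissible and $\nu_2$ be
$\check\varphi$-admissible. Put $a_t=S_t\nu_1$, $b_t=\check S_t\nu_2$ and
$u_t^s=S_{t-s}(a_s-b_s)$ for $0<s\le t$. Then $-b_t\le u_t^s\le a_t$. If
\begin{equation}\label{noann}
\|a_t\|+\|b_t\|-\|u_t^s\|\to0\qquad\text{as }t\to0,\ 0<s\le t,
\end{equation}
then $u_t=\lim_{s\downarrow0}u_t^s$ exists in $X$. It is a solution with
initial datum $\nu_1-\nu_2$, and its pair in Proposition \ref{prop:trace} is
$(\nu_1,\nu_2)$.
\end{lemma}
\begin{proof}
The bounds follow from (\ref{sandwich}). They show that the quantity in
(\ref{noann}) equals $\|a_t-(u_t^s)^+\|+\|b_t-(u_t^s)^-\|$. For
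$s<s'\le t$,
\[
\|u_t^s-u_t^{s'}\|\le\|u^s_{s'}-(a_{s'}-b_{s'})\|,
\]
which tends to $0$ as $s'\to0$. The limit $u$ satisfies (a) and (b) of
Definition \ref{def:signed}, and $\|a_t-u_t^+\|+\|b_t-u_t^-\|\to0$ as
$t\downarrow0$. This gives (c) and identifies the pair.
\end{proof}

\begin{theorem}\label{thm:signed}
Let $\mu\in\BM$. Problem {\rm(\ref{main})} has a solution if and only if
$\mu^+$ is $\varphi$-admissible and $\mu^-$ is $\check\varphi$-admissible.
In that case exactly one solution satisfies $R|u_t|\uparrow R|\mu|$ as
$t\downarrow0$. If $\varphi$ is odd, there is no other solution.
\end{theorem}
\begin{proof}
In Proposition \ref{prop:trace} we have $\mu^+\le\nu_1$ and $\mu^-\le\nu_2$.
So the condition is necessary, by (E3). Moreover, $R|u_t|\uparrow R|\mu|$
holds exactly when $(\nu_1,\nu_2)=(\mu^+,\mu^-)$. Both uniqueness statements
therefore follow from that proposition.

For existence we verify (\ref{noann}) with $\nu_1=\mu^+$ and $\nu_2=\mu^-$.
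By (\ref{dual}) and (\ref{signedeq}),
\[
|Ru_t^s-R\mu|\le\int_0^t\big(\varphi(a_r)+\check\varphi(b_r)\big)\,dr\to0
\qquad\text{as }t\to0 ,
\]
and $R|u_t^s|\le R|\mu|$. Lemma \ref{lem:lsc} gives
$\liminf\|u_t^s\|\ge\|\mu\|$. On the other hand,
$\|u_t^s\|\le\|a_t\|+\|b_t\|\le\|\mu\|$.
\end{proof}

\begin{corollary}\label{cor:eucl}
Let $A=\Delta^\alpha$ on $\BR^d$, where $0<\alpha\le1$ and $d>2\alpha$. Let
$\varphi$ be odd and let $\mu$ be a finite signed measure. There is at most
one distributional solution $u$ of $\partial_tu=A\varphi(u)$, weakly
continuous in $t>0$, such that $\sup_{t>0}\|u_t\|_{L^1}<\infty$, $u$ is
bounded on $[s,\infty)\times\BR^d$ for every $s>0$, and $u_t\to\mu$ vaguely
as $t\downarrow0$.
\end{corollary}
\begin{proof}
By (\ref{signedeq}), $t\mapsto S_{t-s}u_s$ is a bounded distributional
solution with bounded $L^1$ norm. Such solutions are determined by their
initial value (see \cite{BC} for $\alpha=1$ and \cite{DEJ} for $\alpha<1$).
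So condition (a) of Definition \ref{def:signed} holds. As in Proposition
\ref{prop:trace}, $Ru_t^+$ and $Ru_t^-$ increase as $t\downarrow0$. Along a
sequence $t_n\downarrow0$, $u_{t_n}^+$ and $u_{t_n}^-$ converge vaguely to
finite measures $\nu_1$ and $\nu_2$ with $\nu_1-\nu_2=\mu$. Since $R$ maps
$C_c(\BR^d)$ into $C_0(\BR^d)$, we get $Ru_t^+\uparrow R\nu_1$ and
$Ru_t^-\uparrow R\nu_2$. Thus (b) and (c) hold, and Theorem
\ref{thm:signed} applies.
\end{proof}

If $\varphi$ is not odd, equal positive and negative masses can leave the
same point on different length scales and hardly interact.

\begin{proposition}\label{prop:counter}
Let $A=\Delta$ on $\BR^3$, and let $\varphi(u)=u^3$ for $u\ge0$ and
$\varphi(u)=-u^2$ for $u\le0$. Then {\rm(\ref{main})} with $\mu=0$ has a
nonzero solution $u$. For $t>0$ it is bounded and compactly supported,
$\|u_t\|_{L^1}\le2$, and $u_t\to0$ weakly in the sense of measures as
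$t\downarrow0$.
\end{proposition}
\begin{proof}
Let $a_t$ and $b_t$ be the Barenblatt solutions of unit mass of
$\partial_ta=\Delta a^3$ and $\partial_tb=\Delta b^2$ (see \cite{V3}). By
Corollary \ref{cor:pos}, $a_t=S_t\delta_0$ and $b_t=\check S_t\delta_0$. We
have $a_t(x)=t^{-3/8}a_1(t^{-1/8}x)$, and $b_t$ is supported in the ball
$D_t=\{|x|\le ct^{1/5}\}$ for some $c>0$. Let $u^s_t$ be as in Lemma
\ref{lem:constr}. It is a bounded, compactly supported distributional
solution for $t\ge s$, it has integral $0$, and $0\le u^s_t\le a_t$ outside
$D_t$.

Choose a smooth radial $\chi\ge0$, supported in $\{c<|x|<2c\}$, such that
$R\chi=1$ on $D_1$. Put $\eta_t(x)=1-R\chi(t^{-1/5}x)$. Then
$0\le\eta_t\le1$ and $\Delta\eta_t\ge0$. The functions $\eta_t$,
$\partial_t\eta_t$ and $\Delta\eta_t$ vanish on $D_t$, and
\[
1-\eta_t+t|\partial_t\eta_t|\le Ct^{1/5}|x|^{-1},\qquad
\int a_t|x|^{-1}\,dx=C't^{-1/8}.
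\]
Note that $1/5-1/8=3/40$. Testing the equation with $\eta$ gives
\[
\int(u_t^s)^+\,dx\ge\int u_t^s\eta_t\,dx
\ge\int a_s\eta_s\,dx-\int_s^t\!\!\int a_r|\partial_r\eta_r|\,dx\,dr
\ge1-C''t^{3/40}.
\]
The negative part of $u_t^s$ has the same integral. Therefore
\[
\|a_t-(u_t^s)^+\|_{L^1}+\|b_t-(u_t^s)^-\|_{L^1}\le2C''t^{3/40}.
\]
Since $\rho$ is bounded, (\ref{noann}) holds. Lemma \ref{lem:constr} yields
a solution with pair $(\delta_0,\delta_0)$, which is therefore nonzero. It
satisfies $-b_t\le u_t\le a_t$ and $\|u_t-(a_t-b_t)\|_{L^1}\to0$, and the
remaining assertions follow.
\end{proof}

\section{Equations with particular nonlinearities}

By Theorem \ref{thm:law}, each description of reduced measures becomes a
description of the evolution of singularities. We give several examples.

\begin{lemma}\label{lem:suff}
Let $\nu\in\BM^+$, $j\in\{0,1\}$ and $v=(R_j\nu-1)^+$. If $g(v)\in L$, then
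$\nu$ is good.
\end{lemma}
\begin{proof}
Put $y=jR_j\nu\in L^+$, so that $R_j\nu=R\nu-Ry$. By (P3) there are
$\beta,\beta'\in\BM^+$ with $R\beta=R\nu\wedge(Ry+1)$ and
$R\beta'=R\nu\wedge1$. By (P4), $\beta'$ is diffuse. Since
$R\beta\le R(y+\beta')$, $\beta$ is diffuse by (P5). Now $v=R(\nu-\beta)$,
so $\nu-\beta+g(v)$ is good. Its concentrated part is $\nu_c$, and (E3)
applies.
\end{proof}

\begin{corollary}
Let $A$ be any operator as in Section 2.
\begin{enumerate}[\rm(i)]
\item If $\varphi$ is odd and $\liminf_{u\to\infty}\varphi(u)/u>0$, then
{\rm(\ref{main})} has exactly one solution for every $\mu\in\BM$. This
applies to $\varphi(u)=|u|^{q-1}u$ with $q\ge1$.
\item Let $\varphi(u)=|u|^{q-1}u$ with $0<q<1$, and let
$\mathrm{Cap}_{A,p}$ be the capacity of {\rm\cite[Section 7]{K}}. Then
{\rm(\ref{main})} has a solution if and only if
$|\mu|\ll\mathrm{Cap}_{A,1/(1-q)}$, and the solution is unique. For
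$\mu\in\BM^+$ and all $t>0$, $\sigma_t$ is the part of $\mu$ singular with
respect to this capacity.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Here $g(w)\le C(1+w)$ for $w\ge0$. Hence
$g((R_1\nu-1)^+)\le CR_1\nu\in L$, and every $\nu\in\BM^+$ is good. (ii) For
$g(w)=w^{1/q}$, the reduced measure of $\nu\ge0$ is its part absolutely
continuous with respect to $\mathrm{Cap}_{A,1/(1-q)}$
\cite[Corollaries 7.7 and 7.8]{K}. It remains to apply Theorems
\ref{thm:law} and \ref{thm:signed}.
\end{proof}

The elliptic counterpart of the next dichotomy is classical (see
\cite{BB,CV}). We include the short argument.

\begin{corollary}
Let $A=\Delta^\alpha$ on $\BR^d$, where $0<\alpha\le1$ and $d>2\alpha$, and
put $p=d/(d-2\alpha)$. If $\int_1^\infty\varphi(u)^{-p}\,du<\infty$, then
{\rm(\ref{main})} has a unique positive solution for every finite positive
measure $\mu$. Otherwise $S_t(k\delta_0)=k\delta_0$ for all $k,t>0$, and
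there is no solution with initial datum $k\delta_0$.
\end{corollary}
\begin{proof}
For a finite $\nu\ge0$ we have $m(R\nu>\tau)\le C\tau^{-p}$. Therefore
\[
\int g((R\nu-1)^+)\,dx\le C\int_0^\infty(1+\varphi(u))^{-p}\,du .
\]
The first claim follows from Lemma \ref{lem:suff} and Corollary
\ref{cor:pos}.

Conversely, suppose that $k\delta_0$ is good for some $k>0$, with solution
$w=kc|x|^{2\alpha-d}-Rg(w)$. Let $D_\eps=\{|x|<\eps\}$. Since
\[
\eps^{-2\alpha}\int_{D_\eps}|x-y|^{2\alpha-d}\,dx
\le C\min\{1,(\eps/|y|)^{d-2\alpha}\},
\]
dominated convergence gives $\int_{D_\eps}Rg(w)\,dx=o(\eps^{2\alpha})$. So
for small $\eps$ we have $w>c'\eps^{2\alpha-d}$ on at least half of
$D_\eps$. Equivalently, $m(D_1\cap\{w>\tau\})\ge c''\tau^{-p}$ for large
$\tau$. As $g(w)$ is integrable on $D_1$, the integral
$\int_1^\infty\varphi(u)^{-p}\,du$ converges. Hence, if it diverges, then
$(k\delta_0)^*=0$ for all $k>0$, and so $\sigma_t=k\delta_0$. Since
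$\|S_t\mu\|\le\|\mu\|$, the absolutely continuous part of $S_t(k\delta_0)$
vanishes. Nonexistence follows from Theorem \ref{thm:signed}.
\end{proof}

\begin{remark}
Values $0<\vartheta<\infty$ do occur. Let $A=\Delta$ on a bounded smooth
planar domain, let $\varphi(u)=\log(1+u)$ for $u\ge0$, and let $\mu\ge0$ be
a finite measure with atoms of mass $a_i$ at points $x_i$. By \cite{V1} and
\cite[Section 8]{BMP}, $\mu^*=\mu-\sum_i(a_i-4\pi)^+\delta_{x_i}$. Then
(\ref{law}) becomes $\sigma_t=\sum_i(a_i-4\pi t)^+\delta_{x_i}$, which
agrees with the rate found in \cite{V2}.
\end{remark}

\end{document}
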